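\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Closed-form solutions of the Mixmaster equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

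\begin{abstract}
The vacuum Einstein equations of Bianchi types VIII and IX reduce to the Mixmaster system $(\log A_i)''=(A_j-A_k)^2-A_i^2$, subject to a quadratic constraint. We prove that, outside three classical families, no solution can be obtained, in any time coordinate, by successively solving linear differential equations, substituting into abelian functions, and solving algebraic differential equations of order at most two. In particular, the Taub--NUT metrics are the only Lorentzian solutions with a closed form, even if Painlev\'e transcendents are allowed. We first determine the maximal invariant algebraic subvarieties of the system, by a residue computation at its singular points. We then use the Kasner transitions and an invariant contact form to exclude every reduction of order, which also yields strong minimality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

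A basic question about a differential equation is whether its solutions can be written in terms of known functions. For spatially homogeneous solutions of Einstein's vacuum equations the answer is often positive, provided that the Painlev\'e transcendents count as known. The general solutions of Bianchi types III, $\mathrm{VII}_0$ and $\mathrm{VII}_h$, for instance, are expressed through the third and sixth Painlev\'e equations \cite{CT,TC}. No such formula has been found for types VIII and IX, the Mixmaster universes of \cite{Misner,BKL}.

A vacuum metric of one of these two types can be written as
\[-|A_1A_2A_3|\,d\tau^2+\sum_i|A_i|\,\omega_i^2\]
in a suitable invariant coframe, see \cite{WE}. The field equations are
\[\tag{$M$}\label{M}
\begin{cases}
A_i'=x_iA_i\\
x_i'=(A_j-A_k)^2-A_i^2\\
x_1x_2+x_2x_3+x_3x_1=A_1^2+A_2^2+A_3^2-2(A_1A_2+A_2A_3+A_3A_1),
\end{cases}
\]
where, here and below, $\{i,j,k\}=\{1,2,3\}$. The type is IX if the $A_i$ have the same sign, and VIII otherwise. Purely imaginary $A_i$ give Ricci-flat Riemannian metrics. By a \emph{solution} we mean a local holomorphic solution of \eqref{M} with $A_1A_2A_3\neq0$.

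The constraint defines a smooth quadric $Q\subset\mathbb{P}^5$, on which \eqref{M} induces a foliation by curves. The hyperplane sections $Z_i=\{A_i=0\}$ are invariant. Three families of invariant surfaces are also classical. With $\eps=\pm\sqrt{-1}$, they are:
\begin{itemize}
\item the quadrics $T_i=\{A_j=A_k,\ x_j=x_k\}$, which carry the Taub--NUT solutions \cite{Taub};
\item the planes $B_\eps=\{x_i=\eps(A_i-A_j-A_k)\text{ for all }i\}$ of Belinskii, Gibbons, Page and Pope \cite{BGPP};
\item the Veronese surfaces $H_\eps$, parametrized by $A_i=b_i^2$ and $x_i=\eps((b_j-b_k)^2-b_i^2)$, which carry the Darboux--Halphen system \cite{GP} and in particular the Atiyah--Hitchin metric.
\end{itemize}
We call a solution \emph{special} if it lies on one of these surfaces. The special solutions are given by elementary, elliptic and modular functions respectively.

The closest earlier work is that of Latifi, Musette and Conte \cite{LMC}, continued in \cite{SCM}. From a perturbative Painlev\'e test they conclude that there is no further vacuum solution in closed form. There, a closed form is understood to be single-valued in $\tau$, and the argument is a local analysis around a family of movable singularities. It does not address multivalued expressions or arbitrary time coordinates. Other works exclude additional first integrals of various kinds \cite{MS,MR,MSS,LV}, while integrability does hold in certain local senses \cite{CS,DTC}. Neither kind of result decides whether formulas exist. Indeed, Painlev\'e equations have no algebraic first integrals, and on $Z_i$ the system \eqref{M} is solved by the third of them \cite{Conte}.

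This article has two aims:
\begin{itemize}
\item to decide exactly which solutions have a closed form, in a differential-algebraic sense that covers the formulas just mentioned;
\item to decide which solutions satisfy an algebraic relation besides the constraint.
\end{itemize}

Our closed forms are those of Definition \ref{def:closed}. They allow an arbitrary change of time, followed by finitely many algebraic operations, quadratures, linear differential equations of any order, abelian functions, and arbitrary algebraic differential equations of order one or two. The main result is the following.

\begin{thmx}\label{thmA}
A solution of \eqref{M} has a closed form if and only if it is special. In particular, a Lorentzian vacuum metric of Bianchi type VIII or IX has a closed form if and only if it is Taub--NUT.
\end{thmx}

The theorem applies to each individual solution, and not only to the general one. This rests on the answer to the second question.

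\begin{thmx}\label{thmB}
Every irreducible invariant algebraic subvariety of $Q$, other than $Q$, is contained in one of the $Z_i$, $T_i$, $B_\eps$, $H_\eps$. Hence every non-special solution is Zariski dense in $Q$.
\end{thmx}

There is also a model-theoretic consequence. Taking a non-constant $t\in\C(Q)$ as independent variable turns the foliation into a system of order three over $\C(t)$. After removing the subvarieties above, this system is \emph{strongly minimal}:

\begin{thmx}\label{thmC}
Let $F$ be a differential field extension of $(\C(t),d/dt)$. Let $P$ be a solution of this system in a differential field extension of $F$, lying on none of the $Z_i$, $T_i$, $B_\eps$, $H_\eps$. Then $\trdeg(F(P)/F)$ is $0$ or $3$.
\end{thmx}

Let us describe the proofs. For Theorem \ref{thmB}, we express the degree of an invariant curve or surface as a sum of residues at the singular points. This is Bott's method \cite{Bott}; see \cite{LS} for singular invariant varieties and \cite{Guillot} for quadratic vector fields. Six singular points together contribute at most three quarters of the degree. The remainder must come from two isotropic points, and their contribution is positive only for the classical families.

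For Theorem \ref{thmA}, we use towers of fields as in the work of Nishioka and Umemura \cite{Nishioka,Umemura}, and translate them into foliations, as Casale does \cite{Casale}. The idea of excluding such foliations by looking at singular points is used by Jaoui \cite{Jaoui} for planar vector fields. Our singular points are the Kasner solutions. Along them the system is formally linear (compare the smooth linearization in \cite{Beguin}), and every invariant algebraic object must respect the transitions of Belinskii, Khalatnikov and Lifshitz \cite{BKL}. The transitions have a logarithmic phase shift. An argument like H\"older's for the Gamma function then leaves a single candidate for an invariant structure, and a sign obstruction excludes it.

Section \ref{sec:prelim} contains the definition of closed forms and the local study of the singular points. In Section \ref{sec:main} we prove Theorem \ref{thmB} (subsections \ref{ss:curves} and \ref{ss:surfaces}), exclude reductions of order (subsection \ref{ss:subfol}), and deduce Theorems \ref{thmA} and \ref{thmC} (subsection \ref{ss:end}).

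\section{Preliminaries}\label{sec:prelim}

\subsection{Closed forms}

\begin{defn}\label{def:closed}
A \emph{tower} is a sequence $\C=F_0\subset\dots\subset F_n$ of finitely generated fields of meromorphic functions of a variable $s$, each stable under $\delta=d/ds$, such that for every $i\geq1$ one of the following holds:
\begin{enumerate}
\item[(a)] $\trdeg(F_i/F_{i-1})\leq2$;
\item[(b)] the $F_i$-vector space $\Der(F_i/F_{i-1})$ is spanned by derivations commuting with $\delta$.
\end{enumerate}
A solution of \eqref{M} \emph{has a closed form} if, after some locally invertible holomorphic change of time $\tau=\tau(s)$, the $A_i$ lie in the top field of a tower.
\end{defn}

Steps of type (a) adjoin algebraic functions, integrals, exponentials, and solutions of any algebraic differential equation of order at most two over $F_{i-1}$. They include Painlev\'e transcendents evaluated at elements of $F_{i-1}$. Every strongly normal extension is of type (b), the commuting derivations being the Lie algebra of its Galois group \cite[Chapter VI]{Kolchin}. This covers linear differential equations of any order and substitution into abelian functions \cite{Umemura}. Nothing is required of the function $\tau(s)$.

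\subsection{The foliation and its singular points}\label{ss:sing}

Put $S_i=A_j+A_k-A_i$ and
\[\langle x,y\rangle=\sum_i(x_j+x_k)y_i,\qquad \sigma(x)=\tfrac12\langle x,x\rangle,\qquad \Delta=-(S_1S_2+S_2S_3+S_3S_1).\]
The constraint reads $\sigma(x)=\Delta$. It defines the cone $X\subset\C^6$ over $Q$. Since $X$ is a quadric of rank six, $\C[X]$ is a unique factorization domain, and its units are the constants. We write $L=\C(X)$. The system is the vector field $v$ on $X$ given by
\[v(A_i)=x_iA_i,\qquad v(x_i)=-S_jS_k,\qquad\text{so that}\quad v(x_j+x_k)=-2A_iS_i.\]
It is preserved by permutations of the indices and by $\iota(x,A)=(x,-A)$. The Euler field $E$ satisfies $[E,v]=v$. A subvariety of $Q$ is \emph{invariant} if its homogeneous ideal is stable under $v$.

Given a linear form $\ell$, we identify $\{\ell\neq0\}\subset Q$ with the slice $\{\ell=1\}\subset X$. On this chart the foliation is generated by
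\[\xi=v-\lambda E,\qquad\lambda=v(\ell).\]
The singular points are those where $v$ is proportional to $E$. The field $v$ vanishes exactly on the \emph{Kasner conic} $K=\{A=0\}$ and on the three lines
\[\Lambda_i=\{A_i=0,\ A_j=A_k,\ x_j=x_k=0\}.\]
The other singular points have a representative at which $v=E$. Solving this equation according to the number of non-zero $A_i$ gives eight points:
\[P_{i,\eps}:\ A_i=\eps,\ A_j=A_k=0,\ x_i=1,\ x_j=x_k=-1;\]
\[O_\eps:\ A=(\eps,\eps,\eps),\ x=(1,1,1).\]
At these points we take $\ell=1$ on the representative, so that $\lambda=1$. The \emph{weights} of such a point are the negatives of the eigenvalues of the linear part of $\xi$.

\begin{lem}\label{lem:weights}
The linear part of $\xi$ is diagonalizable at these eight points. The weights are $(1,1,2,2)$ at $P_{i,\eps}$ and $(2,2,-1,-1)$ at $O_\eps$. The smooth surfaces $B_\eps$ and $H_\eps$ pass through $O_\eps$, and are tangent to the eigenplanes of weight $2$ and $-1$ respectively.
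\end{lem}

\begin{proof}
The linear part is induced by that of $v-E$. At $P_{1,\eps}$, the functions $A_j$ and $x_1+x_j$, for $j=2,3$, are local coordinates on $Q$, and
\[(v-E)A_j=(x_j-1)A_j,\qquad (v-E)(x_1+x_j)=-(x_1+x_j)-2A_kS_k.\]
At $O_\eps$, the tangent space of $Q$ is represented by the vectors $(\dot A,\dot x)$ with $\sum\dot A_i=\sum\dot x_i=0$. The linear part is $(\dot A,\dot x)\mapsto(\eps\dot x,-2\eps\dot A-\dot x)$. It acts by $-2$ on $\{\dot x=2\eps\dot A\}$ and by $1$ on $\{\dot x=-\eps\dot A\}$. These are the tangent planes of $B_\eps$ and $H_\eps$.
\end{proof}

The next lemma will show that the zeros of $v$ carry no residue.

\begin{lem}\label{lem:lambda}
Let $z\in K\cup\Lambda_1\cup\Lambda_2\cup\Lambda_3$. Then $\lambda^2$ belongs to the ideal of $\cO_{Q,z}$ generated by the components of $\xi$.
\end{lem}

\begin{proof}
We compute in the quotient by this ideal. There $\lambda$ is a non-unit, and
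\[A_ix_i=\lambda A_i,\qquad \lambda x_i=-S_jS_k,\qquad \sigma(x)=\Delta=\lambda(x_1+x_2+x_3).\]

If $z$ lies on no $\Lambda_i$, all the $x_i$ are units. Then $A=0$, and so $\lambda=0$.

If $z\in\Lambda_1\setminus K$, then $A_2,A_3,S_1$ are units. Hence $x_2=x_3=\lambda$, then $S_2=S_3=-\lambda^2/S_1$, and $\lambda x_1=-\lambda^4/S_1^2$. The constraint reduces to $\lambda^2=\lambda x_1$. Thus $\lambda^2(1+\lambda^2/S_1^2)=0$.

If $z\in\Lambda_1\cap K$, then $x_1$ is a unit, so $A_1=0$. It follows that $\lambda(x_2+x_3)=0$ and $\lambda x_1=(A_2-A_3)^2=\sigma(x)$. Multiplying by $\lambda x_1$, we get
\[\lambda^2x_1^2=\lambda x_1x_2x_3=(A_2-A_3)^2x_2x_3=-\lambda^2(A_2+A_3)^2.\]
As $x_1^2+(A_2+A_3)^2$ is a unit, $\lambda^2=0$.
\end{proof}

The foliation has a transverse contact structure. Consider the $1$-form
\[\alpha=\langle x,d\log A\rangle-2\,d(x_1+x_2+x_3).\]
On $\C^6$, the form $d\alpha$ is generically symplectic, and
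\[\alpha(v)=2(\sigma-\Delta),\qquad i_v\,d\alpha=d(\Delta-\sigma),\qquad \alpha(E)=0,\qquad i_E\,d\alpha=\alpha.\]
On $X$, therefore, $\mathcal L_v\alpha=0$, and $d\alpha$ induces a non-degenerate form on the plane $\ker\alpha/\operatorname{span}(v,E)$.

\subsection{A normal form along the Kasner conic}\label{ss:normal}

Let $\cO$ be the local ring of $X$ at the generic point of the cone over $K$. It is regular, with maximal ideal $\fm=(A_1,A_2,A_3)$. Let $\hO$ be its completion.

\begin{lem}\label{lem:normal}
There are unique $p_i\in x_i+\fm\hO$ and $a_i\in A_i(1+\fm\hO)$ with $v(p_i)=0$ and $v(a_i)=p_ia_i$. We have $\sigma(p)=0$. With $\Bbbk=\C(p_1,p_2,p_3)$,
\[\hO=\Bbbk[[a_1,a_2,a_3]],\qquad v=\sum_ip_ia_i\frac{\partial}{\partial a_i}.\]
\end{lem}

\begin{proof}
We have $v(\cO)\subset\fm$. On $\fm^n/\fm^{n+1}$, the field $v$ acts linearly over the residue field, with eigenvalue $m\cdot x=\sum m_ix_i$ on the monomial $A^m$. These eigenvalues are non-zero for $n\geq1$, since $K$ is not contained in a line. So $v$ is bijective on $\fm\hO$, and its kernel on $\hO$ maps isomorphically onto the residue field. Let $p_i$ be the lift of $x_i$ to this kernel. Write $x_i-p_i=v(g_i)$ with $g_i\in\fm\hO$, and put $a_i=A_ie^{-g_i}$.
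\end{proof}

By uniqueness, $p$ and $a$ are homogeneous of degree one and equivariant under permutations, and $\iota^*p=p$, $\iota^*a=-a$.

We need logarithmic jets of curves in $X$. Let $\cJ$ be the $\cO$-algebra with a derivation $D$ generated by symbols $D^n\log A_i$ and $D^nx_i$, for $n\geq1$, subject to $DA_i=A_i\,D\log A_i$ and $D^n(\sigma-\Delta)=0$. It is a polynomial ring over $\cO$ in the $D^n\log A_i$, $D^nx_1$ and $D^nx_2$. Giving these variables degree $n$ decomposes $\cJ$ into free modules $\cJ_n$ of finite rank. Here $\cJ_0=\cO$, and $\cJ_1$ is the module of $1$-forms with logarithmic poles along the $Z_i$; in degree one we also write $d$ for $D$. The derivation $v$ extends to $\cJ$, commuting with $D$, by $v(D\log A_i)=Dx_i$. On $\cJ_1$ it is the Lie derivative.

Let $\cJ^\circ\subset\hO\otimes\cJ$ be the $\Bbbk$-algebra generated by the $D^n\log a_i$ and $D^np_i$. These generators are congruent to the previous ones modulo $\fm$, so $\hO\otimes_\cO\cJ=\hO\otimes_\Bbbk\cJ^\circ$. On each $\cJ^\circ_n$, the operator $v$ is $\Bbbk$-linear and nilpotent.

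Let $s_i$ be the reflection of the form $\langle\ ,\ \rangle$ given by
\[(y_i,y_j,y_k)\mapsto(-y_i,\ y_j+2y_i,\ y_k+2y_i).\]
The \emph{Kasner transition} $R_i$ is the involution of the field $\Bbbk(a)$ defined by
\[R_i(p)=s_ip,\qquad R_i(a_i)=\frac{4p_i^2}{a_i},\qquad R_i(a_j)=\frac{a_ja_i^2}{4p_i^2}\quad(j\neq i).\]
It induces a graded automorphism of $\cJ^\circ$ commuting with $D$.

\begin{lem}\label{lem:stable}
Let $\cM$ be one of the $\cJ_n$, or $\bigwedge^2\cJ_1$, and let $\cM^\circ$ be $\cJ_n^\circ$ or $\bigwedge^2\cJ_1^\circ$ accordingly.
\begin{enumerate}
\item If a $v$-stable submodule of $\hO\otimes\cM$ contains $\sum a^mw_m$, with $w_m\in\cM^\circ$, then it contains each $a^mw_m$.
\item Let $W$ be a $v$-stable $L$-subspace of $L\otimes\cM$. Then $\hO\otimes(W\cap\cM)=\hO\otimes W^\circ$ for a unique $\Bbbk$-subspace $W^\circ\subset\cM^\circ$, and $W^\circ$ is stable under every $R_i$.
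\item If $w\in\cM$ and $v(w)=0$, then $w\in\cM^\circ$ and $R_iw=w$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo any power of $\fm$, the spaces $a^m\cM^\circ$ are the generalized eigenspaces of $v$, for the distinct eigenvalues $m\cdot p\in\Bbbk$. Submodules of $\hO\otimes\cM$ are closed, so (1) follows, as does the first assertion of (3). In (2), the submodule $\hO\otimes(W\cap\cM)$ has a torsion-free quotient. If it contains $a^mw_m$, it therefore contains $w_m$. This gives $W^\circ$.

By symmetry, it remains to treat $R_1$. We reduce modulo $(A_2,A_3)=(a_2,a_3)$, an ideal preserved by $v$ and $D$. Put $y=a_1/2p_1$. In $\Bbbk[[a_1]]$ we have, for $j=2,3$,
\begin{equation}\label{eq:II}
x_1=p_1\frac{1-y^2}{1+y^2},\quad x_1+x_j=p_1+p_j,\quad \frac{A_1}{a_1}=\frac1{1+y^2},\quad \frac{A_j}{a_j}=1+y^2.
\end{equation}
Indeed, these expressions have the right constant terms and solve the reduced equations
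\[v(x_1)=-A_1^2,\qquad v(x_1+x_j)=0,\qquad v\bigl(\log(A_i/a_i)\bigr)=x_i-p_i,\]
which determine the coefficients recursively.

Since $R_1y=-1/y$, the expressions for $x$ and $A$ given by \eqref{eq:II} are fixed by $R_1$. Hence the image of $\cM$ in $\Bbbk[[a_1]]\otimes\cM^\circ$ lies in $\Bbbk(a_1)\otimes\cM^\circ$ and is fixed pointwise by $R_1$. This proves (3). The image of $W\cap\cM$ spans $\Bbbk(a_1)\otimes W^\circ$, so the latter space is $R_1$-stable. So is its intersection $W^\circ$ with $\cM^\circ$.
\end{proof}

We parametrize the cone $\sigma(p)=0$ by
\[p=r\gamma(u),\qquad \gamma(u)=(-u,\ 1+u,\ u(1+u)).\]
Then $\Bbbk=\C(r,u)$. Both $R_1$ and $R_2$ fix $r$, and $R_1u=-u$, $R_2u=-2-u$.

\begin{lem}\label{lem:const}
A homogeneous $f\in\Bbbk^\times$ such that $R_if=\pm f$ for all $i$ is constant.
\end{lem}

\begin{proof}
The only finite orbit of $s_1s_2$ on $K$ is the point $(0:0:1)$, where $u=\infty$. By symmetry, the only finite orbit of $s_2s_3$ is $(1:0:0)$. The support of the divisor of $f$ on $K$ is finite and stable under both maps, so it is empty.
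\end{proof}

\subsection{A variant of a theorem of H\"older}

The following is the standard argument for sums of rational functions; compare \cite{HS}.

\begin{lem}\label{lem:holder}
Let $g=4u^{-2}+4(u-1)^{-2}$. Let $\phi$ be the automorphism of $\Bbbk[Y_0,\dots,Y_n]$ given by $r\mapsto r$, $u\mapsto u-2$ and $Y_j\mapsto Y_j+g^{(j)}$. There is no non-zero proper $\phi$-stable ideal.
\end{lem}

\begin{proof}
In such an ideal, take a monic $f$ with least leading monomial for a graded monomial order. It is not constant, and $\phi(f)=f$ by minimality. The partial derivatives of $f$ in the $Y_j$ are also fixed. We thus obtain a fixed polynomial $c+\sum c_jY_j$ of degree one. The $c_j$ are periodic in $u$, so they lie in $\C(r)$, and $\sum c_jg^{(j)}=c-\phi(c)$.

Let $j$ be maximal with $c_j\neq0$. In the partial fraction expansion of each side, add the coefficients of $(u-2m)^{-j-2}$ over $m\in\mathbb Z$. The sum is non-zero on the left and zero on the right, a contradiction.
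\end{proof}

\section{Solutions of the Mixmaster system}\label{sec:main}

\subsection{Invariant hypersurfaces and curves}\label{ss:curves}

\begin{prop}\label{prop:hyp}
The only irreducible invariant hypersurfaces of $Q$ are the $Z_i$.
\end{prop}

\begin{proof}
Another one would be defined by an irreducible homogeneous $f\in\C[X]$, divisible by no $A_i$, with $v(f)=\kappa f$ for a linear form $\kappa$. By Lemma \ref{lem:stable}(1), the principal ideal $f\hO$ is generated by a monomial in the $a_i$. Since no $A_i$ divides $f$, this monomial is $1$, and $f$ is a unit of $\cO$. Hence $\kappa\in\fm$, so $\kappa$ is a combination of the $A_i$ and $\iota^*\kappa=-\kappa$. Thus $v(f\cdot\iota^*f)=0$. By Lemmas \ref{lem:stable}(3) and \ref{lem:const}, the product $f\cdot\iota^*f$ is constant, which is absurd.
\end{proof}

We will compare orders of vanishing along the singular set by means of the next lemma.

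\begin{lem}\label{lem:order}
Let $V$ be an irreducible invariant variety, and let $Y\subset V$ be an irreducible subvariety of codimension one on which $\xi$ vanishes. Let $\nu$ be the valuation of a prime divisor of the normalization of $V$ lying over $Y$, with uniformizer $t$. Then $\xi(t)/t$ has a well-defined value $\mu$ in the residue field.

Suppose that $y$ is a non-zero vector of functions on $V$ with $\xi(y)=Cy$, where $y$ and the matrix $C$ are regular at the generic point of $Y$. Then $\nu(y)\mu$ is an eigenvalue of $C|_Y$.
\end{lem}

\begin{proof}
By Seidenberg's theorem \cite{Seidenberg}, $\xi$ preserves the normalization. It preserves the minimal primes over the ideal of $Y$, hence the valuation ring and its maximal ideal. It acts by zero on the residue field, which is algebraic over $\C(Y)$. Now write $y=t^{\nu(y)}y_0$, divide the equation by $t^{\nu(y)}$, and reduce modulo $t$.
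\end{proof}

Two choices of $y$ occur repeatedly. For $y=A_i$, we have $C=x_i-\lambda$. For the equations $y=(A_2-A_3,\ x_2-x_3)$ of $T_1$, we have
\begin{equation}\label{eq:taub}
C=\begin{pmatrix}x_2-\lambda&A_3\\-2S_1&-\lambda\end{pmatrix},\quad\text{with eigenvalues }\pm2\sqrt{-1}\,A_2\text{ on }\Lambda_1.
\end{equation}

\begin{prop}\label{prop:curves}
Every irreducible invariant curve is contained in one of the $Z_i$, $T_i$, $B_\eps$.
\end{prop}

\begin{proof}
Suppose that $V$ is a counterexample, of degree $d$. Choose $\ell$ so that $\{\ell=0\}$ meets $V$ transversally, away from the singular points of the foliation. On the normalization of $V$, let $\eta_\ell$ be the meromorphic $1$-form with $\eta_\ell(\xi)=\lambda$. For another linear form $\ell'$, we have $\eta_\ell-\eta_{\ell'}=d\log(\ell/\ell')$. So $\eta_\ell$ has residue $1$ at each of the $d$ points where $\ell=0$, and its other poles lie over singular points of the foliation.

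Consider a branch of $V$ at such a point, and let $\mu$ be as in Lemma \ref{lem:order}. If $\mu\neq0$, the residue is the value of $\lambda/\mu$.
\begin{itemize}
\item At a point of $K$, take $y=A_i$ with $x_i\neq0$. At a point of $\Lambda_i\setminus K$, use \eqref{eq:taub}. In both cases $\mu\neq0$ and $\lambda=0$, so the residue vanishes.
\item At $P_{i,\eps}$, take $y=A_j$ with $j\neq i$. Then $\nu(A_j)\mu=-2$, so the residue is $-\nu(A_j)/2$.
\item At $O_\eps$, take for $y$ two local equations of $B_\eps$ in $Q$. Lemma \ref{lem:weights} gives $\nu(y)\mu=1$, so the residue is positive.
\end{itemize}

Let $-e_i$ be the sum of the residues over the two points $P_{i,\eps}$. The residue theorem gives $d\leq e_1+e_2+e_3$. Counting the zeros of $A_i$ on $V$ gives $d\geq2(e_j+e_k)$. Adding these three inequalities, we find $e_1+e_2+e_3\leq\frac34d$, a contradiction.
\end{proof}

\subsection{Invariant surfaces}\label{ss:surfaces}

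For surfaces we follow the same plan, with a two-dimensional residue formula. We use two standard facts \cite{Chirka}: Stokes' theorem holds on analytic sets, and the dilations of an analytic germ converge, as currents, to its tangent cone counted with multiplicities.

Let $V$ be an irreducible invariant surface, and let $z$ be one of the eight points $P_{i,\eps}$, $O_\eps$. The tangent cone of $V$ at $z$ is stable under homotheties and under the linear part of $\xi$. By Lemma \ref{lem:weights}, it is then stable under separate scalings of the two eigenplanes. So each of its components is a plane spanned by two eigenvectors. If these planes have multiplicities $n_c$ and weights $(w_c,w_c')$, put
\[\rho_z(V)=\sum_c\frac{n_c}{w_cw_c'}.\]
This is zero if $z\notin V$.

\begin{lem}\label{lem:bott}
If $V$ contains only finitely many singular points of the foliation, then $\deg V=\sum_z\rho_z(V)$, the sum being over the eight points.
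\end{lem}

\begin{proof}
At each singular point $z\in V$, choose local coordinates $z_m$ on $Q$, and write $\xi=\sum\xi_m\,\partial/\partial z_m$. At the eight points, choose them so that the linear part is diagonal. Put
\[\psi=\frac{\sum\bar\xi_m\,dz_m}{\sum|\xi_m|^2},\qquad \Res_z(h)=\int_{V\cap S}h\,\psi\wedge\bar\partial\psi,\]
where $h$ is holomorphic and $S$ is a small sphere around $z$. Then $\psi(\xi)=1$ and $i_\xi\bar\partial\psi=0$.

Away from the singular points, a form of type $(2,q)$ on $V$ that is killed by $i_\xi$ must vanish. Applying this to $(\bar\partial\psi)^2$ shows that the integrand is closed. If $h=\beta(\xi)$ for a holomorphic $1$-form $\beta$, applying it to $(h\psi-\beta)\wedge\bar\partial\psi$ shows that the integrand is the exact form $-d(\beta\wedge\psi)$. So $\Res_z(h)$ depends only on $h$ modulo the ideal $(\xi_m)$.

Over a neighbourhood of $V$, choose a smooth connection form $\theta$ of type $(1,0)$ on the $\C^\times$-bundle $X\setminus\{0\}\to Q$, with $\theta(E)=1$, as follows. In the ball bounded by each $S$, let $\theta=d\log\ell-\chi\lambda\psi$, where $\chi$ is $0$ near $z$ and $1$ near $S$. Outside the balls, require $\theta(v)=0$. This is possible by a partition of unity, because $v$ and $E$ are independent there.

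The integral $\int_V(d\theta)^2$ is a universal non-zero multiple of $\deg V$. Outside the balls, we have $(d\theta)^2=(\bar\partial\theta)^2=0$ on $V$, since $i_v\bar\partial\theta=0$. By Stokes' theorem, the ball around $z$ contributes $\Res_z(\lambda^2)$. This vanishes at the zeros of $v$, by Lemma \ref{lem:lambda}.

At the eight points, $(\xi_m)$ is the maximal ideal, so the contribution is $\Res_z(1)$. Average this integral over the radius of $S$ and dilate the coordinates. In the limit, $V$ becomes its tangent cone and $\xi$ its linear part. On a plane with weights $(w,w')$, a linear substitution turns the integrand into $1/ww'$ times the Bochner--Martinelli form, up to a universal factor. Hence $\deg V=c\sum\rho_z(V)$ for a universal constant $c$.

Finally, the plane $B_\eps$ contains seven singular points. Three are zeros of $v$, and at each of the other four its weights are $(2,2)$. Taking $V=B_\eps$ gives $c=1$.
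\end{proof}

To estimate the $\rho_z$, we use the Poincar\'e--Dulac normal form. At each of the eight points there are formal coordinates in which the semisimple part of $\xi$ is linear and diagonal. A $\xi$-stable ideal of the complete local ring is stable under the semisimple part. It is therefore generated by series that are homogeneous for the weights.

\begin{lem}\label{lem:O}
If $V$ is neither $B_\eps$ nor $H_\eps$, then $\rho_{O_\eps}(V)\leq0$.
\end{lem}

\begin{proof}
Let $y_1,y_2$ be the formal coordinates of weight $2$, and $y_3,y_4$ those of weight $-1$. The ideal of $B_\eps$ is generated by two series of weight $-1$. These lie in $(y_3,y_4)$, so the ideal equals $(y_3,y_4)$. Likewise, the ideal of $H_\eps$ is $(y_1,y_2)$.

Suppose that $O_\eps\in V$. As $V\neq B_\eps$, the ideal of $V$ contains a weighted homogeneous $f$ with $f_0=f(y_1,y_2,0,0)\neq0$. The polynomial $f_0$ is homogeneous, and every monomial of the same weight involving $y_3$ or $y_4$ has larger degree. So $f_0$ is the initial form of $f$, and the tangent cone does not contain the eigenplane of weight $2$. In the same way, it does not contain the eigenplane of weight $-1$. All its components therefore have weights $(2,-1)$.
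\end{proof}

\begin{lem}\label{lem:P}
Let $e_i=\sum_\eps\rho_{P_{i,\eps}}(V)$. If $V\not\subset Z_1$, then $\deg V\geq2(e_2+e_3)$.
\end{lem}

\begin{proof}
Let $P$ be one of the four points $P_{2,\eps},P_{3,\eps}$. The weights at $P$ are positive. A quotient $R$ of $\hO_{Q,P}$ by a $\xi$-stable ideal thus has a Hilbert series $h_R(t)$ for the weight grading. Put
\[m(R)=\lim_{t\to1}(1-t)^{\dim R}h_R(t).\]
This multiplicity is additive over the components of maximal dimension. Passing to the tangent cone does not change the Hilbert series, so $m(\hO_{V,P})=\rho_P(V)$.

Let $f$ be a homogeneous polynomial of degree $n$ that vanishes at $P$, is not a zero divisor in $R$, and satisfies $v(f)=\kappa f$ in $R$. Then $fR$ has a homogeneous generator of weight $w=n-\kappa(P)$. So $h_{R/fR}=(1-t^w)h_R$, and $m(R/fR)=w\,m(R)$. Write the cycle $V\cap Z_1$ as $\sum n_\Gamma\Gamma$, where the curves $\Gamma$ are invariant. For $f=A_1$ we have $w=2$, and so
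\[\sum_\Gamma n_\Gamma\,m(\hO_{\Gamma,P})=2\rho_P(V).\]

On each $\Gamma$ there is a homogeneous polynomial $f$, of some degree $n\geq1$, that does not vanish identically and satisfies $v(f)=0$. Indeed, $x_2+x_3$ is a first integral on $Z_1$. If it vanishes on $\Gamma$, then $A_2A_3$ is a first integral on $\Gamma$. If this also vanishes, say $A_3=0$, then $x_1+x_2$ is one. It cannot vanish too, since the equations $A_1=A_3=x_2+x_3=x_1+x_2=0$ define a finite subset of $Q$.

This $f$ vanishes at each $P\in\Gamma$, because $v=E$ there. Its intersection multiplicity with $\Gamma$ at $P$ is $n\,m(\hO_{\Gamma,P})$. B\'ezout's theorem gives $\deg\Gamma\geq\sum_Pm(\hO_{\Gamma,P})$. Multiplying by $n_\Gamma$ and summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Invariant points are singular, so they lie on some $Z_i$ or $B_\eps$. By Propositions \ref{prop:hyp} and \ref{prop:curves}, it remains to exclude an irreducible invariant surface $V$ contained in none of the listed varieties.

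If $K\subset V$, Lemma \ref{lem:order} applied to $A_1$ and $A_2$ shows that $x_1/x_2$ is constant on $K$. If $\Lambda_1\subset V$, the same lemma applied to $A_1$ and to \eqref{eq:taub} shows that $x_1/A_2$ is constant on $\Lambda_1$. Both conclusions are false. By symmetry, $V$ contains only finitely many singular points.

Lemmas \ref{lem:bott} and \ref{lem:O} now give $\deg V\leq e_1+e_2+e_3$. Lemma \ref{lem:P} and its two permutations give $e_1+e_2+e_3\leq\frac34\deg V$, a contradiction.

The last assertion follows because the Zariski closure of a solution is irreducible and invariant.
\end{proof}

\subsection{Absence of intermediate foliations}\label{ss:subfol}

Let $M$ be a finitely generated field extension of $L$, and let $\tilde v$ be a derivation of $M$ extending $v$. Restriction to $L$ defines a map
\[\Der(M/\C)\longrightarrow N_M=\Der_\C(L,M)/(Mv+ME)\]
onto a space of dimension three. The \emph{transverse rank} of an $M$-subspace $\cG\subset\Der(M/\C)$ is the dimension of its image. We call $\cG$ \emph{involutive} if it is closed under brackets.

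\begin{thm}\label{thm:rank}
An involutive subspace $\cG$ containing $\tilde v$ has transverse rank $0$ or $3$.
\end{thm}

\begin{proof}
Suppose first that the rank is two. For $D_1,D_2\in\cG\cap\ker\alpha$, we have $d\alpha(D_1,D_2)=-\alpha([D_1,D_2])$. Since $d\alpha$ is non-degenerate on the contact plane, $\alpha$ cannot vanish on $\cG$. So $\cG\cap\ker\alpha$ has transverse rank one. The same identity shows that it is involutive, and it contains $\tilde v$. We may thus assume that $\cG$ has transverse rank one, and seek a contradiction.

We begin by attaching an ideal of jets to $\cG$. Let $D_1,\dots,D_q$ be a basis of $\cG$, and let $M[c]$ be the polynomial ring in variables $c_l^{(n)}$, for $1\leq l\leq q$ and $n\geq0$. Define a derivation $D$ of $M[c]$ by
\[D=\sum_lc_l^{(0)}D_l\ \text{ on }M,\qquad Dc_l^{(n)}=c_l^{(n+1)}.\]
If $[\tilde v,D_l]=\sum_m g_{lm}D_m$, the formulas $\tilde v(c_m^{(n)})=-D^n\bigl(\sum_lc_l^{(0)}g_{lm}\bigr)$ extend $\tilde v$ to a derivation commuting with $D$.

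We obtain an $L$-algebra homomorphism $\ev:L\otimes\cJ\to M[c]$ that commutes with $D$ and intertwines $v$ with $\tilde v$. It is graded if $c_l^{(n)}$ has degree $n+1$. Its kernel $\fP$ is a graded $v$-stable ideal, and $\fP_1$ is the space of rational $1$-forms on $X$ that vanish on $\cG$.

Let $\hat L$ be the fraction field of $\hO$, and extend $\ev$ to $\hat L\otimes\cJ\to(\hat L\otimes_LM)[c]$. The kernel becomes $\hat L\otimes\fP$. By Lemma \ref{lem:stable}(2), it is generated by its intersection $\fP^\circ$ with $\cJ^\circ$, and $\fP^\circ$ is stable under the $R_i$.

Put $\zeta_i=\log(a_i/r)$. We adjoin these logarithms formally when needed; their derivatives lie in $\cJ^\circ$.

\begin{claim}\label{claim:u}
We have $Du\in\fP^\circ$.
\end{claim}

\begin{proof}[Proof of claim]
Let $z=\langle\gamma(u),\zeta\rangle$. Then $E(z)=0$ and $v(z)=\langle\gamma,p\rangle=0$. Put $\partial=(Du)^{-1}D$ and $h_j=\partial^{j+3}z$ for $j\geq0$. Since $\gamma$ is quadratic in $u$, no undifferentiated $\zeta_i$ occurs in $h_j$, and so $h_j\in\cJ^\circ[1/Du]$.

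The definition of $R_1$ gives $R_1\zeta=s_1\zeta+2\log(2\gamma_1)(1,-1,-1)$, and similarly for $R_2$. Using $R_i\gamma=s_i\gamma$, we obtain
\[R_iz=z+4\gamma_i\log(2\gamma_i)\qquad(i=1,2).\]
Other choices of logarithms change this by a quadratic polynomial in $u$. The automorphism $\phi=R_1R_2$ fixes $r$ and sends $u$ to $u-2$, so it commutes with $\partial$. Up to a quadratic polynomial,
\[\phi(z)=z-4u\log u+4(1-u)\log(1-u).\]
Hence $\phi(h_j)=h_j+g^{(j)}$, with $g$ as in Lemma \ref{lem:holder}. Fix $n\geq\trdeg(M/L)$, and consider the $\phi$-stable ideal
\[I=\{f\in\Bbbk[Y_0,\dots,Y_n]:\ (Du)^Nf(h_0,\dots,h_n)\in\fP^\circ\text{ for some }N\}.\]
We show that $I\neq0$.

The ring $\hat L\otimes_LM$ is reduced and Noetherian. It embeds in the product of the residue fields $M_b$ of its finitely many minimal primes, and $\trdeg(M_b/\hat L)\leq n$. The derivations of $L$ extend continuously to $\hat L$. The elements of $\cG$ therefore extend to each $M_b$, compatibly with brackets, and then to $M_b(\zeta)$. Let $\cG_b$ be their span over $M_b$.

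If $\cG_b$ kills $u$, then $\ev(Du)$ vanishes in $M_b[c]$. Otherwise, choose $D_*\in\cG_b$ with $D_*u=1$, and let $\cG_b'$ consist of the elements killing $u$. Then $[D_*,\cG_b']\subset\cG_b'$. As the transverse rank is one, the elements of $\cG_b'$ restrict on $\hat L$ to combinations of $v$ and $E$. So they kill $z$, and by induction they kill every $D_*^jz$. It follows that $\partial$ acts on these elements as $D_*$, and that
\[\ev(h_j)=D_*^{j+3}z\in M_b.\]
Thus $\ev(h_0),\dots,\ev(h_n)$ satisfy a non-zero polynomial relation over $\hat L$.

Let $f$ be the product of these relations, over all $b$ of the second kind. For large $N$, the element $(Du)^Nf(h_0,\dots,h_n)$ vanishes in every $M_b[c]$, so it lies in $\hat L\otimes_\Bbbk\fP^\circ$. Expanding the coefficients of $f$ in a $\Bbbk$-basis of $\hat L$ yields a non-zero element of $I$.

By Lemma \ref{lem:holder}, $1\in I$. So a power of $Du$ lies in $\fP^\circ$, and since $(\hat L\otimes_LM)[c]$ is reduced, so does $Du$.
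\end{proof}

Let $W\subset\fP_1$ be the subspace of forms that also vanish on $E$. It is $v$-stable, because $[E,v]=v$ and its elements vanish on $v$. It has dimension at most two, because $\cG$ has non-zero transverse rank. By Claim \ref{claim:u}, $du\in W^\circ$.

The forms in $\cJ_1^\circ$ that vanish on $v$ and $E$ have the basis $du$, $\langle\gamma,d\zeta\rangle$, $\langle\dot\gamma,d\zeta\rangle$, where the dot denotes $d/du$. By Lemma \ref{lem:stable}(3), $\alpha$ lies in $\cJ_1^\circ$ and is fixed by the $R_i$. Reducing it modulo $\fm$, we find
\[\alpha=\langle p,d\log a\rangle-2\,d(p_1+p_2+p_3)\equiv r\langle\gamma,d\zeta\rangle\pmod{du}.\]
We also note that
\[r\,du=\frac{p_1dp_2-p_2dp_1}{p_1+p_2}\]
is invariant under cyclic permutations, because $p\times dp$ is proportional to the gradient of $\sigma$ on the cone. As $R_1(r\,du)=-r\,du$, we get $R_i(r\,du)=-r\,du$ for all $i$.

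\begin{claim}\label{claim:W}
We have $W^\circ\subset\Bbbk\,du+\Bbbk\,\alpha$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise $W^\circ$ is spanned by $du$ and $\langle\dot\gamma+f\gamma,d\zeta\rangle$ for some $f\in\Bbbk$. For $i=1,2$, we have $R_i\gamma=s_i\gamma$, $R_i\dot\gamma=-s_i\dot\gamma$, and $R_i(d\zeta)\equiv s_i\,d\zeta$ modulo $du$. Stability under $R_1$ and $R_2$ thus gives $R_1f=R_2f=-f$. So $f$ is periodic and odd in $u$, and $f=0$.

The line spanned by $\dot\gamma=(-1,1,1+2u)$ is determined by the coefficients of the $d\log a_i$ in the elements of $W^\circ$. We have just shown, using $R_1$ and $R_2$, that this line is orthogonal to $(0,0,1)$. The same argument with the indices permuted shows that it is orthogonal to $(1,0,0)$. But $\langle\dot\gamma,(1,0,0)\rangle=2+2u\neq0$.
\end{proof}

It follows that $U=\bigwedge^2(W+L\alpha)$ is a $v$-stable line of rational $2$-forms, and that $U^\circ$ is spanned by
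\[\Omega_0=\alpha\wedge r\,du.\]
This form is homogeneous and fixed by $\iota$. It satisfies $\mathcal L_v\Omega_0=0$, and $R_i\Omega_0=-\Omega_0$ for all $i$.

Since $\C[X]$ is factorial, $U$ has a generator $\Omega$ that has neither zeros nor poles in codimension one, as a section of the sheaf of $2$-forms with logarithmic poles along the $Z_i$. It is unique up to a constant. The line $U$ is stable under scaling and under $\iota$, so $\Omega$ is homogeneous and $\iota^*\Omega=\pm\Omega$. Write $\mathcal L_v\Omega=\kappa\Omega$. The function $\kappa$ has no poles, is homogeneous of degree one, and is fixed by $\iota$. It is therefore a linear form in $x$.

On the other hand, $\Omega$ generates $U\cap\bigwedge^2\cJ_1$. By Lemma \ref{lem:stable}(2), $\Omega=f\Omega_0$ for a unit $f$ of $\hO$. Then $\kappa=v(f)/f$ vanishes on $K$, so $\kappa=0$. Lemma \ref{lem:stable}(3) now gives $f\in\Bbbk^\times$ and $R_i\Omega=\Omega$. Thus $f$ is homogeneous and $R_if=-f$ for all $i$, contradicting Lemma \ref{lem:const}.
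\end{proof}

\subsection{Closed forms and strong minimality}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thmA}]
Consider first a special solution. Choose a linear form $\ell$ that does not vanish on it, and take the time $s$ with $ds=\ell\,d\tau$. The ratios $x_i/\ell$ and $A_i/\ell$ generate a differential field of transcendence degree at most two. The function $\ell$ satisfies a first order equation over this field. So the solution has a closed form.

Now suppose that a non-special solution has a closed form, with tower $F_0\subset\dots\subset F_n$. By Theorem \ref{thmB} it is Zariski dense in $Q$; in particular $\Delta\neq0$. The function $\dot\tau=d\tau/ds$ satisfies $\sigma(\delta A/A)=\dot\tau^2\Delta$. After adding an algebraic step, we may therefore assume that $\dot\tau$ and the $x_i$ lie in $F_n$.

Let $M=F_n(c)$, where $c$ is transcendental and $\delta c=0$. The point $(cx,cA)$ is generic in $X$ over $\C$. It defines an embedding $L\subset M$, for which $\tilde v=(c/\dot\tau)\delta$ extends $v$. Put
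\[\cG_i=M\delta+\Der(M/F_i).\]
This space is involutive, because $F_i$ is stable under $\delta$. The transverse rank of $\cG_0$ is $3$. That of $\cG_n$ is $0$, because $c\,\partial/\partial c$ restricts to $E$. By Theorem \ref{thm:rank}, there is an index $i$ such that $\cG_{i-1}$ has rank $3$ and $\cG_i$ has rank $0$.

Since $\dim(\cG_{i-1}/\cG_i)\leq\trdeg(F_i/F_{i-1})$, the step $F_{i-1}\subset F_i$ is not of type (a). So it is of type (b). Some derivation of $F_i/F_{i-1}$ commuting with $\delta$ then has an extension $D$ to $M$ with non-zero image in $N_M$. This $D$ preserves $F_i$, and $[\delta,D]$ kills $F_i$. Hence $\cG_i+MD$ is involutive of transverse rank one, contradicting Theorem \ref{thm:rank}.

For the Lorentzian statement, we must check that no real solution lies on $B_\eps$ or $H_\eps$. The planes $B_\eps$ have no real points. At a point of $H_\eps$ with $x$ real and the $A_i$ real and non-zero, two of the $A_i$ have the same sign, say $A_2$ and $A_3$. Then $b_2b_3$ is real, so $x_1$ is both real and purely imaginary. Thus $x_1=0$ and $b_1=\pm(b_2-b_3)$. Now all the $b_jb_k$ are real, and $x=0$. A real solution on $H_\eps$ would therefore be a zero of $v$, where $A_1A_2A_3=0$.
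\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
First, $v(t)\neq0$, since otherwise the level sets of $t$ would contradict Proposition \ref{prop:hyp}. The system is given by the derivation $v/v(t)$ of $\C(Q)$. The Zariski closure of $P$ over $\C$ is invariant, so $P$ is generic in $Q$ by Theorem \ref{thmB}.

We may assume that $F$ is algebraically closed. The canonical base of the type of $P$ over $F$ lies in the differential field generated by finitely many realizations of this type \cite[Chapter 1]{Pillay}. We may therefore replace $F$ by a differential subfield that is finitely generated over $\C(t)$ as a field, without changing $e=\trdeg(F(P)/F)$.

Let $M$ be obtained from $F(P)$ by adjoining a generic point of the line of $X$ above $P$. Then $L\subset M$, and the derivation of $F(P)$ extends to a derivation $\delta$ of $M$ that restricts to $v/v(t)$ on $L$. The space $\Der(M/F)$ has dimension $e+1$ and restricts injectively to $L$. Its image contains $E$ and kills $t$, whereas $v(t)\neq0$. So the involutive space $M\delta+\Der(M/F)$ has transverse rank $e$. By Theorem \ref{thm:rank}, $e$ is $0$ or $3$.
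\end{proof}

\begin{thebibliography}{99}

\bibitem{Beguin} F. B\'eguin, \emph{Aperiodic oscillatory asymptotic behavior for some Bianchi spacetimes}, Class. Quantum Grav. 27 (2010), 185005.

\bibitem{BGPP} V. A. Belinskii, G. W. Gibbons, D. N. Page and C. N. Pope, \emph{Asymptotically Euclidean Bianchi IX metrics in quantum gravity}, Phys. Lett. B 76 (1978), 433--435.

\bibitem{BKL} V. A. Belinskii, I. M. Khalatnikov and E. M. Lifshitz, \emph{Oscillatory approach to a singular point in the relativistic cosmology}, Adv. Phys. 19 (1970), 525--573.

\bibitem{Bott} R. Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.

\bibitem{Casale} G. Casale, \emph{Une preuve galoisienne de l'irr\'eductibilit\'e au sens de Nishioka--Umemura de la premi\`ere \'equation de Painlev\'e}, Ast\'erisque 323 (2009).

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

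\bibitem{CT} T. Christodoulakis and P. A. Terzis, \emph{The general solution of Bianchi type III vacuum cosmology}, arXiv:gr-qc/0607063.

\bibitem{Conte} R. Conte, \emph{A closed-form solution in a dynamical system related to Bianchi IX}, arXiv:0712.0209.

\bibitem{CS} R. Cushman and J. \'Sniatycki, \emph{Local integrability of the Mixmaster model}, Rep. Math. Phys. 36 (1995), 75--89.

\bibitem{DTC} N. Dimakis, P. A. Terzis and T. Christodoulakis, \emph{Integrability of the mixmaster model}, arXiv:1809.10969.

\bibitem{GP} G. W. Gibbons and C. N. Pope, \emph{The positive action conjecture and asymptotically Euclidean metrics in quantum gravity}, Comm. Math. Phys. 66 (1979), 267--290.

\bibitem{Guillot} A. Guillot, \emph{Un th\'eor\`eme de point fixe pour les endomorphismes de l'espace projectif avec des applications aux feuilletages alg\'ebriques}, Bull. Braz. Math. Soc. 35 (2004), 345--362.

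\bibitem{HS} C. Hardouin and M. F. Singer, \emph{Differential Galois theory of linear difference equations}, Math. Ann. 342 (2008), 333--377.

\bibitem{Jaoui} R. Jaoui, \emph{Generic planar algebraic vector fields are strongly minimal and disintegrated}, Algebra Number Theory 15 (2021), 2449--2483.

\bibitem{Kolchin} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{LMC} A. Latifi, M. Musette and R. Conte, \emph{The Bianchi IX (Mixmaster) cosmological model is not integrable}, Phys. Lett. A 194 (1994), 83--92.

\bibitem{LS} D. Lehmann and T. Suwa, \emph{Residues of holomorphic vector fields relative to singular invariant subvarieties}, J. Differential Geom. 42 (1995), 165--192.

\bibitem{LV} J. Llibre and C. Valls, \emph{Integrability of the Bianchi IX system}, J. Math. Phys. 46 (2005), 072901.

\bibitem{MSS} A. J. Maciejewski, J.-M. Strelcyn and M. Szyd{\l}owski, \emph{Nonintegrability of Bianchi VIII Hamiltonian system}, J. Math. Phys. 42 (2001), 1728--1743.

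\bibitem{MS} A. J. Maciejewski and M. Szyd{\l}owski, \emph{On the integrability of Bianchi cosmological models}, J. Phys. A 31 (1998), 2031--2043.

\bibitem{Misner} C. W. Misner, \emph{Mixmaster universe}, Phys. Rev. Lett. 22 (1969), 1071--1074.

\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, \emph{Galoisian obstructions to integrability of Hamiltonian systems II}, Methods Appl. Anal. 8 (2001), 97--112.

\bibitem{Nishioka} K. Nishioka, \emph{A note on the transcendency of Painlev\'e's first transcendent}, Nagoya Math. J. 109 (1988), 63--67.

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Seidenberg} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{SCM} J. Springael, R. Conte and M. Musette, \emph{On the exact solutions of the Bianchi IX cosmological model in the proper time}, Regul. Chaotic Dyn. 3 (1998), 3--8.

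\bibitem{Taub} A. H. Taub, \emph{Empty space-times admitting a three parameter group of motions}, Ann. of Math. 53 (1951), 472--490.

\bibitem{TC} P. A. Terzis and T. Christodoulakis, \emph{The general solution of Bianchi type $\mathrm{VII}_h$ vacuum cosmology}, arXiv:0803.3710.

\bibitem{Umemura} H. Umemura, \emph{Birational automorphism groups and differential equations}, Nagoya Math. J. 119 (1990), 1--80.

\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology}, Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
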